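\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Low}{\operatorname{Low}}
\newcommand{\High}{\operatorname{High}}
\newcommand{\pass}{\operatorname{pass}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Worst-Case Parallel Batch-Dynamic Coreness Decomposition\\ from a Greedy Token Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghaffari and Koo [SPAA'25] that approximate coreness can be maintained under batches of edge updates in polylogarithmic depth and polylogarithmic worst-case work per edge. The algorithm puts numbered tokens on the edges and lets the vertices repeatedly take the smallest tokens next to them. The number of tokens that a vertex takes estimates its coreness. A step of this process never enlarges the difference between two inputs, so a batch is handled in one pass over the steps. The algorithm is deterministic and does not distinguish insertions from deletions. For constant $\eps$, it improves the approximation factor from $4+\eps$ to $2+\eps$, the work per edge from $O(\log^9 n)$ to $O(\log^4 n)$, and the depth from $O(\log^7 n)$ to $O(\log^3 n)$.
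\end{abstract}

\section{Introduction}
This paper gives a simpler proof of the two main theorems of Ghaffari and Koo~\cite{GK25}, on worst-case parallel batch-dynamic approximation of coreness, density, arboricity, and low out-degree orientation. We begin with the setting and the earlier work, and then turn to the statements and the idea of the proof.

\subsection{Context: Problems and the Computation Model}

\paragraph{Problems.} The \emph{coreness} of a vertex is the largest $k$ for which the vertex lies in a subgraph of minimum degree $k$. The \emph{density} and the \emph{arboricity} are two related measures of the densest part of the whole graph. A \emph{low out-degree orientation} directs the edges so that no out-degree is much larger than the density. Section~\ref{sec:prelim} has the definitions.

\paragraph{Computational model.} We use the CRCW PRAM and measure \emph{work}, the number of operations, and \emph{depth}, the length of the longest chain of dependent operations. The graph has a fixed set of $n\ge2$ vertices and starts with no edges. A \emph{batch} inserts or deletes $b$ edges, and the goal is to process it in $b\cdot\poly(\log n)$ work and $\poly(\log n)$ depth.

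\paragraph{Amortized vs worst-case bounds.} An amortized bound limits only the total work of a sequence of batches. All bounds proved here are worst-case: they hold for each batch separately.

\subsection{State of the Art}

\paragraph{Parallel batch-dynamic algorithms.} Liu, Shi, Yu, Dhulipala, and Shun~\cite{LSYDS22} maintain a $(4+\eps)$-approximation of coreness with amortized work bounds. Ghaffari and Koo~\cite{GK25} obtained the same factor in the worst case. Their randomized algorithm keeps, with high probability, an estimate in
\begin{equation}\label{eq:gk}
\big[(\tfrac12-\eps)\core(v),\ (2+\eps)\core(v)\big].
\end{equation}
Its initialization takes $O(\eps^{-1}\log n)$ work and depth. Insertions take $O(\eps^{-15}\log^9 n)$ work per edge and $O(\eps^{-12}\log^7 n)$ depth, and deletions take $O(\eps^{-13}\log^8 n)$ work per edge and $O(\eps^{-10}\log^6 n)$ depth.

Two later papers improve on this in other directions. De Man, Dhulipala, Gowda, and Wang~\cite{DDGW26} reach the factor $2+\eps$ with $O(\eps^{-5}\log n)$ expected work per edge, but the bound is amortized. Blelloch et al.~\cite{BBD26} give faster worst-case algorithms for orientation, but they assume a fixed bound on the arboricity and do not estimate coreness. To our knowledge, the proof in~\cite{GK25} is the only earlier proof of the worst-case coreness theorem.

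\paragraph{Sequential dynamic algorithms.} Sawlani and Wang~\cite{SW20} and Chekuri et al.~\cite{CCH24} obtain worst-case bounds for density by duplicating edges and keeping an orientation nearly balanced. Christiansen, van der Hoog, and Rotenberg~\cite{CHR25} showed that such an orientation approximates the \emph{local density} of every vertex, with update time $O(\eps^{-6}\log^4 n)$. These algorithms handle one edge at a time.

\subsection{Our Results}

\begin{theorem}[\textbf{Coreness Approximation}]\label{thm:core}
For every $\eps\in(0,0.1)$, a deterministic parallel batch-dynamic data structure maintains, for all vertices $v$, an estimate
\[
\core_{\ALG}(v)\in\big[(\tfrac12-\eps)\core(v),\ (1+\eps)\core(v)\big].
\]
Its worst-case costs are:
\begin{itemize}
\item $O(1)$ work and depth for initialization with an empty $n$-vertex graph;
\item $O(\eps^{-4}\log^4 n)$ work per edge and $O(\eps^{-2}\log^3 n)$ total depth for any batch of insertions and deletions.
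\end{itemize}
\end{theorem}

The interval is contained in~\eqref{eq:gk}, and each cost is below its counterpart above. Hence Theorem~\ref{thm:core} implies Theorem~1.1 of~\cite{GK25}. The same data structure also gives their Theorem~1.2, again with smaller costs.

\begin{theorem}[\textbf{Density, Arboricity, and Orientation}]\label{thm:density}
For every $\eps\in(0,0.1)$, a deterministic parallel batch-dynamic data structure with the costs of Theorem~\ref{thm:core} maintains:
\begin{itemize}
\item an orientation in which every out-degree is at most $(2+\eps)\rho(G)$;
\item a density estimate $\rho_{\ALG}\in[(1-\eps)\rho(G),(1+\eps)\rho(G)]$;
\item an arboricity estimate $\lambda_{\ALG}\in[(1-\eps)\lambda(G),(2+\eps)\lambda(G)]$.
\end{itemize}
\end{theorem}

An estimate is read by one search-tree lookup. The space is $O(\eps^{-4}\log^3 n)$ words per edge. We do not revisit the applications to matching and coloring in~\cite{GK25}.

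\subsection{Technical Overview}

\paragraph{The earlier proof.} Ghaffari and Koo keep an orientation in which out-degrees drop by at most one along each edge, and they repair it after every batch. The difficulty is that the repair paths of different updates collide. They resolve the collisions with one token game for insertions, extending~\cite{BKRSU21}, and another for deletions, after splitting the batch into suitable bundles. The cost is polynomial in the out-degree, so they also truncate degrees, sample edges, prove concentration bounds, and run one instance for each guess of the density. None of these steps appears below.

\paragraph{A process that is easy to update.} We maintain the run of a fixed static process. Suppose that the graph is bipartite; passing to its double cover arranges this. Put tokens numbered $1,\dots,K$ on every edge. The two sides take turns. On its turn, each vertex takes the $q$ smallest tokens left on its edges, where the quota $q$ starts at $1$ and doubles every $K$ rounds.

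During a turn, each token is seen by exactly one vertex. If that vertex sees one extra token, it leaves at most one extra token behind. So a batch of $b$ edges changes only $O(Kb)$ tokens in every turn, and a search tree finds them in parallel.

\paragraph{Why the process estimates coreness.} Let $\rho^*(v)$ be the load of $v$ when the edges are split fractionally among their endpoints as evenly as possible. This value lies between $\core(v)/2$ and $\core(v)$. Taking the smallest tokens is at least as good, for an exponential potential, as taking tokens in the proportions of this ideal split. Using the comparison once in each direction shows that $v$ takes $(1\pm\eps)K\rho^*(v)$ tokens.

\paragraph{Sources of the ideas.} The value $\rho^*$ is the local density of~\cite{TG15,DCS17}, and the facts about it in Section~\ref{sec:balanced} are known~\cite{DCS17,CSS21,CHR25}. Letting each vertex spend a budget on its least covered edges is the step of the static algorithms of Bahmani, Goel, and Munagala~\cite{BGM14} and Su and Vu~\cite{SV20}. Our potentials are the usual ones for multiplicative weights~\cite{AHK12}. Edge duplication and rounding by majority are used in~\cite{CCH24,GK25}.

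Storing a static computation and pushing changes through it is known as change propagation~\cite{AABDW20}. The closest instances are Thorup's dynamic greedy tree packing~\cite{Tho07} and its matroid versions~\cite{dVG25,AK25}, which give sequential algorithms for density. Rounds that pass a bin's overflow to each ball's other bin appear in the history-independent load balancing of Bender, Kuszmaul, Shi, and Silver~\cite{BKSS26}. What we add is the particular process. Its alternating turns keep changes from multiplying, and its growing quota lets one run serve all densities.

\paragraph{Roadmap.} Section~\ref{sec:prelim} fixes definitions and tools, and Section~\ref{sec:balanced} relates $\rho^*$ to coreness and density. Section~\ref{sec:process} defines and analyzes the process. Section~\ref{sec:dynamic} maintains it under batches, and Section~\ref{sec:final} derives the two theorems.

\section{Preliminaries}\label{sec:prelim}

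\subsection{Definitions}
The graph $G=(V,E)$ is undirected and simple; see Remark~\ref{rem:multi} for parallel edges. For $S\subseteq V$, let $G[S]=(S,E[S])$ be the induced subgraph.

\begin{definition}[\textbf{Coreness, Density, Arboricity}]
The coreness $\core(v)$ is the maximum, over sets $S\ni v$, of the minimum degree of $G[S]$. The density is $\rho(G)=\max_{S\neq\emptyset}|E[S]|/|S|$. The arboricity $\lambda(G)$ is the least number of forests that cover $E$.
\end{definition}

We have $\rho(G)\le\lambda(G)\le2\rho(G)$. The first inequality holds because a forest has fewer than $|S|$ edges inside $S$. For the second, repeatedly removing a vertex of minimum degree gives an acyclic orientation with out-degrees at most $2\rho(G)$, and for each $i$ the $i$-th outgoing edges of the vertices form a forest.

As usual we assume $1/\eps\le\poly(n)$. For smaller $\eps$, use words of $O(\log(n/\eps))$ bits and replace one factor $\log n$ in each update bound by $\log(n/\eps)$. The resulting bounds are still below those of~\cite{GK25}.

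\subsection{Basic Tools}
We use only the following standard primitives. The dictionary is the parallel red-black tree of~\cite{PP01} with subtree sizes stored at the nodes, as in~\cite{GK25}. The sorting algorithm is from~\cite{Col88}.

\begin{fact}\label{fact:tools}
Let $k\le\poly(n)$. Each of the following takes $O(k\log n)$ work and $O(\log n)$ depth, deterministically and in the worst case:
\begin{itemize}
\item sorting $k$ items, or computing their prefix sums;
\item a batch of $k$ insertions, deletions, lookups, rank queries, or selections by rank in an ordered dictionary with $\poly(n)$ keys.
\end{itemize}
An empty dictionary is created in $O(1)$ work.
\end{fact}

\section{Balanced Fractional Orientations and Density Measures}\label{sec:balanced}
The orientation in this section is used only in the analysis. The algorithm never computes it.

\begin{definition}[\textbf{Local Density}]
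A \emph{fractional orientation} splits each edge $e=\{u,v\}$ into shares $\alpha(e,u),\alpha(e,v)\ge0$ with sum $1$. The \emph{load} of a vertex is the sum of its shares. Fix a fractional orientation $\alpha$ that minimizes the sum of the squared loads, which exists by compactness. The load of $v$ under $\alpha$ is its \emph{local density} $\rho^*(v)$.
\end{definition}

This orientation is \emph{balanced}: if $e=\{u,v\}$ and $\rho^*(u)>\rho^*(v)$, then $\alpha(e,u)=0$. Otherwise, moving a little of $e$ from $u$ to $v$ would decrease the sum of squares. For a number $d$, let
\[
\Low(d)=\{u:\rho^*(u)\le d\},\qquad \High(d)=\{u:\rho^*(u)\ge d\}.
\]
Balance has two immediate consequences.
\begin{itemize}
\item[(B1)] An edge with an endpoint in $\Low(d)$ gives positive shares only to vertices of $\Low(d)$.
\item[(B2)] A vertex of $\High(d)$ gets positive shares only from edges inside $\High(d)$.
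\end{itemize}

\begin{lemma}\label{lem:local}
Every vertex $v$ satisfies $\core(v)/2\le\rho^*(v)\le\core(v)$. Moreover, $\max_v\rho^*(v)=\rho(G)$.
\end{lemma}
\begin{proof}
Let $d=\rho^*(v)$. Shares are at most $1$, so by (B2) the graph $G[\High(d)]$ has minimum degree at least $d$. It contains $v$, and hence $d\le\core(v)$.

Next, take $S\ni v$ such that $G[S]$ has minimum degree $\core(v)$, and let $T=S\cap\Low(d)$, which contains $v$. At least $\core(v)|T|/2$ edges of $G[S]$ touch $T$. By (B1) they give all their shares to $T$, whose total load is at most $d|T|$. Hence $\core(v)/2\le d$.

Finally, let $d=\max_v\rho^*(v)$. Every set $S$ satisfies $|E[S]|\le\sum_{u\in S}\rho^*(u)\le d|S|$. For $S=\High(d)$, both inequalities are equalities, by (B2).
\end{proof}

\section{The Token Process}\label{sec:process}
This section is about a fixed graph. We define the process and show that it computes every local density up to a factor $1\pm\eps$.

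\subsection{Definition and Guarantee}

\paragraph{Parameters.} Let
\[
\eta=\frac{\eps}{10},\qquad K=\big\lceil 2\eta^{-2}\ln n\big\rceil,\qquad R=K\lceil\log_2 n\rceil,\qquad q_j=2^{\lfloor (j-1)/K\rfloor}.
\]
We call $q_j$ the \emph{quota} of round $j$, and write $Q_j=q_1+\dots+q_j$, with $Q_0=0$. Since $Q_{iK}=K(2^i-1)$, we have
\begin{equation}\label{eq:quota}
q_j\le1+Q_{j-1}/K\qquad\text{and}\qquad Q_R\ge K(n-1).
\end{equation}

\begin{definition}[\textbf{Arcs, Ports, and Tokens}]
Each edge $\{u,v\}$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. Each vertex has a \emph{tail port} and a \emph{head port}. The arc $(u,v)$ is incident to the tail port of $u$ and the head port of $v$. Each arc $a$ carries $K$ \emph{tokens} $(1,a),\dots,(K,a)$, and $t$ is the \emph{index} of the token $(t,a)$. Tokens are ordered by index, with ties broken by the vertex names in the arc.
\end{definition}

\paragraph{The process.} Run rounds $j=1,\dots,R$. Round $j$ consists of two \emph{steps}:
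\begin{enumerate}
\item Every tail port takes the $q_j$ smallest tokens that remain on its arcs, or all of them if fewer remain.
\item Every head port then does the same.
\end{enumerate}
Let $\ell(p)$ be the total number of tokens taken by port $p$.

\begin{theorem}\label{thm:static}
Every token is taken. For every vertex $v$ and each of its two ports $p$,
\[
(1-\eps)K\rho^*(v)\le\ell(p)\le(1+\eps)K\rho^*(v).
\]
\end{theorem}

The tokens of an arc are taken in order of index. Let $x_j(a)$ be the number taken from arc $a$ in rounds $1,\dots,j$. The proof uses two properties of the process, which hold for every port $p$ and every arc $a$ at $p$.
\begin{itemize}
\item[(P1)] If $p$ takes a token of index $t$ in round $j$, from any arc, then $x_j(a)\ge t-1$. This is because $p$ leaves no smaller token behind.
\item[(P2)] If $x_j(a)<K$, then $p$ took its full quota in each of the rounds $1,\dots,j$.
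\end{itemize}
A port starts with at most $K(n-1)\le Q_R$ tokens, so (P2) shows that none is left after round $R$. It remains to bound $\ell(p)$, which we do in Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

\paragraph{Setup for both bounds.} An isolated vertex has $\ell(p)=\rho^*(v)=0$. So fix a non-isolated vertex $v$ and let $d=\rho^*(v)$. Lemma~\ref{lem:local} gives $1/2\le d\le n-1$. By~\eqref{eq:quota}, and since $\eta K\ge4$,
\begin{equation}\label{eq:small}
Q_{j-1}\le2Kd\quad\Longrightarrow\quad q_j\le4d\le\eta Kd.
\end{equation}
There are at most $n^2\le e^{\eta^2K}$ arcs. We will also use the inequality
\begin{equation}\label{eq:exp}
1+y\ge e^{y/(1+y)}\qquad\text{for all } y>-1.
\end{equation}
Finally, we copy the shares of Section~\ref{sec:balanced} to the arcs. If arc $a$ comes from edge $e$ and is incident to port $p$ of vertex $u$, set $\alpha(a,p)=\alpha(e,u)$. For all other pairs, set $\alpha(a,p)=0$. The shares of each arc then sum to $1$, and the shares at each port of $u$ sum to $\rho^*(u)$.

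\subsection{Upper Bound}

\begin{lemma}\label{lem:upper}
Each port of $v$ takes at most $(1+9\eta)Kd$ tokens.
\end{lemma}
\begin{proof}
Let $P$ be the set of ports of vertices in $\Low(d)$, and let $F$ be the set of arcs incident to $P$. By (B1), $\sum_{p\in P}\alpha(a,p)=1$ for every $a\in F$. Define
\[
w_j(a)=\begin{cases}(1-\eta)^{x_j(a)}&\text{if }x_j(a)<K,\\0&\text{if }x_j(a)=K,\end{cases}
\qquad\qquad \Phi_j=\sum_{a\in F}w_j(a).
\]
Taking a token of index $t$ lowers the weight of its arc by at least $\eta(1-\eta)^{t-1}$.

Let $D_p$ be the decrease of $\Phi$ caused by $p\in P$ in round $j$. We claim that $D_p\ge\eta q_jw_j(a)$ for every arc $a$ at $p$. This is clear if $w_j(a)=0$. Otherwise $p$ takes $q_j$ tokens by (P2), all from arcs of $F$, and by (P1) each of them lowers $\Phi$ by at least $\eta w_j(a)$. The shares at a port of $P$ sum to at most $d$, so
\[
\eta q_j\Phi_j=\sum_{p\in P}\sum_{a\in F}\alpha(a,p)\,\eta q_jw_j(a)\le d\sum_{p\in P}D_p\le d\,(\Phi_{j-1}-\Phi_j).
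\]
That is, $\Phi_j\le\Phi_{j-1}/(1+\eta q_j/d)$.

Let $J$ be the first round with $Q_J\ge(1+8\eta)Kd$. If there is no such round, the lemma follows from $\ell(p)\le Q_R$. By~\eqref{eq:small}, $\eta q_j/d\le4\eta$ for all $j\le J$. So~\eqref{eq:exp} gives
\[
\Phi_J\le\exp\Big(\eta^2K-\frac{\eta Q_J}{(1+4\eta)d}\Big)\le\exp\big(-\eta K(1+2\eta)\big)<(1-\eta)^K,
\]
where the middle step uses $\frac{1+8\eta}{1+4\eta}\ge1+3\eta$. An arc that still has a token weighs more than $(1-\eta)^K$. Hence every arc of $F$, and in particular every arc at a port of $v$, is empty after round $J$. Such a port therefore takes at most $Q_J=Q_{J-1}+q_J\le(1+9\eta)Kd$ tokens, by~\eqref{eq:small}.
\end{proof}

\subsection{Lower Bound}

\begin{lemma}\label{lem:lower}
Each port of $v$ takes at least $(1-9\eta)Kd$ tokens.
\end{lemma}
\begin{proof}
Now let $P$ be the set of ports of vertices in $\High(d)$, and let $F$ be the set of arcs with both ports in $P$. By (B2), $\sum_{a\in F}\alpha(a,p)\ge d$ for every $p\in P$. Define
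\[
w_j(a)=(1+\eta)^{x_j(a)},\qquad\qquad\Psi_j=\sum_{a\in F}w_j(a).
\]
Taking a token of index $t$ raises the weight of its arc by $\eta(1+\eta)^{t-1}$.

Let $I_p$ be the increase of $\Psi$ caused by $p\in P$ in round $j$. The port takes at most $q_j$ tokens, so (P1) gives $I_p\le\eta q_jw_j(a)$ for every arc $a$ at $p$. Only ports of $P$ change $\Psi$, so
\[
d\,(\Psi_j-\Psi_{j-1})=d\sum_{p\in P}I_p\le\sum_{p\in P}\sum_{a\in F}\alpha(a,p)\,\eta q_jw_j(a)=\eta q_j\Psi_j.
\]
That is, $(1-\eta q_j/d)\,\Psi_j\le\Psi_{j-1}$.

Let $J\ge0$ be the largest index with $Q_J\le(1-8\eta)Kd$. Then $J<R$, because $Q_R\ge Kd$. By~\eqref{eq:small}, $\eta q_j/d\le4\eta$ for all $j\le J$. So~\eqref{eq:exp} gives
\[
\Psi_J\le\exp\Big(\eta^2K+\frac{\eta Q_J}{(1-4\eta)d}\Big)\le\exp\big(\eta K(1-2\eta)\big)<(1+\eta)^K,
\]
where the middle step uses $\frac{1-8\eta}{1-4\eta}\le1-3\eta$. An empty arc weighs $(1+\eta)^K$, so no arc of $F$ is empty after round $J$. Each port of $v$ is incident to an arc of $F$, since $d>0$. By (P2) and~\eqref{eq:small}, it takes at least $Q_J=Q_{J+1}-q_{J+1}\ge(1-9\eta)Kd$ tokens.
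\end{proof}

Since $9\eta\le\eps$, this completes the proof of Theorem~\ref{thm:static}.

\section{Batch-Dynamic Maintenance of the Token Process}\label{sec:dynamic}
We now keep the outcome of the process up to date as the graph changes. Let $\ell(v)$ be the number of tokens taken by the two ports of $v$ together. Let $\ell(e,v)$ count those among them that come from the two arcs of edge $e$.

\begin{theorem}\label{thm:dynamic}
The counters $\ell(v)$ and $\ell(e,v)$, and the value $\max_v\ell(v)$, can be maintained deterministically with $O(1)$ initialization. In the worst case, a batch of $b$ insertions and deletions takes $O(bKR\log n)$ work and $O(R\log n)$ depth, including the time to list the counters that changed.
\end{theorem}

\subsection{Data Structures}
Number the steps $s=1,\dots,2R$, and let $X_s$ be the set of tokens that remain at the start of step $s$. Each token has exactly one \emph{active port} in step $s$: the tail port of its arc if $s$ is odd, and the head port if $s$ is even. The \emph{list} of port $p$ in step $s$ is the sorted set of tokens of $X_s$ whose active port is $p$. If $q$ is the quota of the step, then the tokens of rank at most $q$ in their list are \emph{taken}. The others are \emph{passed}, and they form $X_{s+1}$.

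One dictionary $\mathcal D$ stores, in lexicographic order, all triples $(s,p,\tau)$ such that $\tau$ is in the list of $p$ in step $s$. Each list is an interval of $\mathcal D$, so a rank or selection query in a list costs $O(1)$ queries to $\mathcal D$. A second dictionary stores the nonzero counters. A third stores the nonzero pairs $(\ell(v),v)$, and so provides the maximum. For the empty graph, all three are empty.

\subsection{Insertions and Deletions}
Consider a batch of $b$ updates. Let $X_s$ and $X'_s$ refer to the graphs before and after the batch, and let $\Delta_s=X_s\triangle X'_s$ be their symmetric difference.

\begin{lemma}\label{lem:stable}
For every step $s$, we have $|\Delta_s|\le2Kb$.
\end{lemma}
\begin{proof}
The set $\Delta_1$ consists of the $2Kb$ tokens of the updated edges. Fix a step $s$ with quota $q$. For a set $Y$ of tokens, let $\pass(Y)$ be $Y$ without its $q$ smallest elements. Adding one token to $Y$ leaves $\pass(Y)$ empty if $|Y|<q$. Otherwise it adds exactly one token to $\pass(Y)$, namely the larger of the new token and the $q$-th smallest token of $Y$. Changing one token at a time, we get
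\[
|\pass(Y)\triangle\pass(Y')|\le|Y\triangle Y'|\qquad\text{for all }Y,Y'.
\]
The active port of a token does not depend on the rest of the graph. So we can apply this to the old and new list of each port and sum over the ports, which gives $|\Delta_{s+1}|\le|\Delta_s|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Generate $\Delta_1$ from the batch. For $s=1,\dots,2R$ in order, with $q$ the quota of step $s$, do the following.
\begin{enumerate}
\item Sort $\Delta_s$ by active port. For each port $p$ that has $k_p\ge1$ tokens in $\Delta_s$, mark these tokens, and also mark the tokens whose rank in the old list of $p$ lies in $(q-k_p,\,q+k_p]$.
\item Look up the status of every marked token in step $s$: absent, taken, or passed. Apply the insertions and deletions $\Delta_s$ to the lists of step $s$. Then look up the statuses again.
\item Let $\Delta_{s+1}$ consist of the marked tokens that were passed in exactly one of the two lookups. For each marked token that was taken in exactly one of them, record a change of $\pm1$ to the two counters concerned.
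\end{enumerate}
An unmarked token of $X_s\cup X'_s$ lies in both the old and the new list of its active port $p$. Its rank moves by at most $k_p$, so it stays on the same side of $q$ and keeps its status. By induction on $s$, the procedure therefore updates all lists correctly, and finds $\Delta_{s+1}$ and all counter changes.

Step $s$ marks at most $3|\Delta_s|\le6Kb$ tokens, by Lemma~\ref{lem:stable}. It uses a constant number of the operations of Fact~\ref{fact:tools}, so it takes $O(Kb\log n)$ work and $O(\log n)$ depth. After the last step, sort the $O(bKR)$ recorded changes, add them up for each counter, and update the other two dictionaries. The total is $O(bKR\log n)$ work and $O(R\log n)$ depth.
\end{proof}

\section{Coreness, Density, Arboricity, and Orientation}\label{sec:final}
We have $K=O(\eps^{-2}\log n)$ and $R=O(\eps^{-2}\log^2n)$. So Theorem~\ref{thm:dynamic} gives $O(\eps^{-4}\log^4n)$ work per edge and $O(\eps^{-2}\log^3n)$ depth, and the dictionaries hold $O(KR)$ keys per edge. By Theorem~\ref{thm:static}, after every batch,
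\begin{equation}\label{eq:final}
\hat\rho(v):=\frac{\ell(v)}{2K}\in\big[(1-\eps)\rho^*(v),\ (1+\eps)\rho^*(v)\big]\qquad\text{for all }v.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Set $\core_{\ALG}(v)=\hat\rho(v)$. By~\eqref{eq:final} and Lemma~\ref{lem:local}, this value lies between $\frac{1-\eps}{2}\core(v)$ and $(1+\eps)\core(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Run the data structure with $\eps/2$ in place of $\eps$. Set $\rho_{\ALG}=\max_v\hat\rho(v)$ and $\lambda_{\ALG}=2\rho_{\ALG}$. By~\eqref{eq:final} and Lemma~\ref{lem:local}, $\rho_{\ALG}$ is within a factor $1\pm\eps/2$ of $\rho(G)$. The bounds on $\lambda_{\ALG}$ follow from $\lambda(G)\le2\rho(G)\le2\lambda(G)$.

All $2K$ tokens of an edge $e$ are taken, so some endpoint $v$ has $\ell(e,v)\ge K$. Direct $e$ away from that endpoint, breaking a tie by vertex name. The out-degree of $v$ is then at most
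\[
\ell(v)/K=2\hat\rho(v)\le(2+\eps)\rho^*(v)\le(2+\eps)\rho(G).
\]
The direction of an edge changes only when one of its counters does. So the orientation can be kept explicitly in one more dictionary, within the same bounds.
\end{proof}

\begin{remark}
The interval~\eqref{eq:gk} can be met with no dependence on $\eps$. Run Theorem~\ref{thm:core} with $\eps=0.05$ and multiply the estimate by $3/2$. The result lies in $[\core(v)/2,\,2\core(v)]$, at a cost of $O(\log^4n)$ work per edge and $O(\log^3n)$ depth.
\end{remark}

\begin{remark}\label{rem:multi}
We used that $G$ is simple only to name the arcs and to bound their number and the degrees. For a loopless multigraph with at most $M\le\poly(n)$ labeled edges, include the label in the name of each arc, and replace $n$ by $2M$ in the definitions of $K$ and $R$. The proofs are otherwise unchanged.
\end{remark}

\end{document}
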